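# Spatial preferential attachment networks: Strong laws and fluctuations of clustering coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatial preferential attachment networks of Jacob and Mörters, whose degree distributions and clustering coefficients are known to converge in probability. We show that this convergence holds almost surely. For profile functions with at least quadratic decay we find the exact rate of convergence of the global clustering coefficient, and the limit law of the error, for every admissible attachment rule. The error is Gaussian on the scale $t^{-1/2}$ if the limiting indegree distribution has a finite fourth moment. For power-law exponents $3<\tau<5$ it is larger, and its limit is neither Gaussian nor stable. For $\tau<3$ the rescaled coefficient has a random almost sure limit. Both critical cases are included. We also prove central limit theorems for the indegree distribution for all $\tau>2$, and for the average clustering coefficient for $\tau>3$. The main tool is a bound on the effect of inserting one vertex.

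## 1. Introduction

Large networks often combine heavy-tailed degrees with an abundance of triangles. Preferential attachment explains the first feature, and a preference for nearby vertices explains the second. A model with both mechanisms was proposed by Aiello et al. [1] and generalized by Jacob and Mörters [12]. The latter proved that the degree distributions and the clustering coefficients converge in probability, and that the limiting global clustering coefficient is positive exactly when the indegrees have finite variance. These results do not say how far a network of given size is from the limit. When the limit is zero, they do not give the order of magnitude of the coefficient.

Later work on this model has taken other directions. Robustness was studied by Jacob and Mörters [13] and by Gracar and Mönch [6]. Hirsch and Mönch [8] bounded typical distances and proved a large deviation principle for the empirical neighborhood structure. For the model of [1], concentration of the indegree counts is shown in [1], and local clustering is studied as a function of the degree in [11]. The estimates of [1, 8] are close to the part of our strong law that concerns bounded local averages, but they do not identify typical fluctuations.

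Fluctuations are better understood in other models. Degree counts in nonspatial preferential attachment are asymptotically normal [16]. The closest results to ours concern the age-dependent random connection model [5], in which the degree of a vertex is replaced by a power of its age, so that edges are independent given the vertices. For that model Hirsch, Lachièze-Rey and Owada [7] proved central limit theorems for clique and subtree counts with an indicator profile, and Hirsch and Owada [9] obtained stable limits in the heavy-tailed regime. The threshold $\tau=5$ for counts of two-leaf trees appears in these papers, and the fluctuations of the clustering coefficient are left open in [7]. For hyperbolic random graphs, Hirsch, Owada and Tong [10] described those fluctuations by stable laws in a heavy-tailed regime. We know of no distributional limit theorem for clustering coefficients in the degree-driven model.

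In this paper we prove such theorems. The difficulty is reinforcement: one additional edge makes its endpoint more attractive forever, and so creates further edges. We control this effect by an exponential supermartingale for two coupled indegree processes, which needs no regularity of the increments of the attachment rule. It leads to moment bounds for the change of the network under insertion of a vertex. We combine these with two established ideas, a variance formula for edge-marked Poisson processes due to Last, Nestmann and Schulte [14], and the approximation by independent blocks used by Trinh [17] and Can and Trinh [3] for stabilizing functionals in the sense of Penrose and Yukich [15].

Section 2 recalls the model and Section 3 states the results. Section 4 develops the tools, which are applied in Section 5. Section 6 lists what remains open.

## 2. The model

Let $\mathcal X$ be a Poisson process of unit intensity on $\mathbb T_1\times(0,\infty)$, where $\mathbb T_\ell=\mathbb R/\ell\mathbb Z$. Its points are the vertices. The second coordinate $t_x$ of a vertex $x$ is its birth time, and $d(x,y)$ is the distance between the positions of $x$ and $y$. Every pair with $t_y>t_x$ carries an independent mark $V(y,x)$, uniform on $(0,1)$.

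**Construction rule.** The oriented edge $y\to x$ is present if and only if

$$V(y,x)\le\varphi\Big(\frac{t_y\,d(x,y)}{f(Z_x(t_y-))}\Big),\tag{2.1}$$

where $Z_x(t)$ is the number of edges into $x$ from vertices born up to time $t$. As in [12], we assume throughout that:

1. the profile function $\varphi:[0,\infty)\to[0,1]$ is nonincreasing with integral $1/2$;
2. the attachment rule $f:\mathbb N\cup\{0\}\to(0,\infty)$ is nondecreasing, and $f(k)/k\to\gamma\in(0,1)$.

The power-law exponent is $\tau=1+1/\gamma$. Some results also require

$$\varphi(x)=O(x^{-2})\quad\text{as }x\to\infty,\tag{P}$$

which includes the compactly supported profiles of [1].

Let $G_t$ be the graph on the $N_t$ vertices born up to time $t$, and let $Y_x$ be the outdegree of $x$. Denote by $\mu_t$ and $\nu_t$ the empirical indegree and outdegree distributions. Ignoring orientations, let $T_t$ be the number of triangles and $W_t$ the number of *open triangles*, that is, of pairs of edges with a common vertex. The global clustering coefficient is

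$$c^{\rm glob}(G_t)=3T_t/W_t .$$

For a vertex $x$ of degree at least two, let $c_x$ be the proportion of pairs of its neighbors that are adjacent. The average clustering coefficient $c^{\rm av}(G_t)$ is the mean of $c_x$ over these vertices. Ratios with denominator zero are set to zero.

## 3. Main results

### 3.1. Almost sure convergence

Jacob and Mörters [12, Theorems 1–3 and Section 5.3] proved the following limits in probability:

$$\mu_t(k)\to\mu(k)=\frac1{1+f(k)}\prod_{l<k}\frac{f(l)}{1+f(l)},\qquad \nu_t(k)\to\nu(k),\qquad c^{\rm av}(G_t)\to c^{\rm av}_\infty>0,$$

$$T_t/t\to\theta\in(0,\infty),\qquad W_t/t\to w\in(0,\infty],\qquad c^{\rm glob}(G_t)\to c^{\rm glob}_\infty=3\theta/w .$$

Here $\nu$ is a probability measure, and $w<\infty$ if and only if $\sum k^2\mu(k)<\infty$.

**Theorem 1.** *For every attachment rule and profile function, all these limits hold almost surely. In particular, $\mu_t\to\mu$ and $\nu_t\to\nu$ almost surely in total variation.*

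### 3.2. Indegree distribution and average clustering

We write $\Rightarrow$ for convergence in law as $t\to\infty$.

**Theorem 2.** *Assume* (P).

1. *For every $\gamma\in(0,1)$ and $k\ge0$ there is $\sigma_k>0$ such that $\sqrt t\,(\mu_t(k)-\mu(k))\Rightarrow\mathcal N(0,\sigma_k^2)$.*
2. *If $\gamma<\frac12$, there is $\sigma_{\rm av}>0$ such that $\sqrt t\,(c^{\rm av}(G_t)-c^{\rm av}_\infty)\Rightarrow\mathcal N(0,\sigma_{\rm av}^2)$.*

### 3.3. Global clustering

The normalizations involve the growth of a single degree. Following Dereich and Mörters [4], we measure degrees on the scale $\Phi(x)=\int_0^x\mathrm dy/f(\lfloor y\rfloor)$. Put

$$b(v)=1+\Phi^{-1}(\log v),\qquad L_q(t)=\int_1^t b(v)^q\,\frac{\mathrm dv}{v^2},\qquad v,t\ge1 .$$

The function $b$ is regularly varying with index $\gamma$. We show in Section 4.2 that $L_q(\infty)<\infty$ if and only if $\sum k^q\mu(k)<\infty$. We also show there that, under (P), the limits

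$$\xi_x=\lim_{t\to\infty}Z_x(t)/b(t)$$

exist almost surely in $(0,\infty)$. The constant $\psi\in(0,\infty)$ below is defined after Lemma 6 and depends only on $f$.

**Theorem 3.** *Assume* (P) *and write $c=c^{\rm glob}_\infty$.*

(a) *If $\sum k^4\mu(k)<\infty$, in particular if $\gamma<\frac14$, there is $\sigma>0$ such that*
$$\sqrt t\,\big(c^{\rm glob}(G_t)-c\big)\Rightarrow\mathcal N(0,\sigma^2).$$

(b) *If $\gamma=\frac14$ and $\sum k^4\mu(k)=\infty$, there is $\sigma>0$ such that*
$$\sqrt{t/L_4(t)}\,\big(c^{\rm glob}(G_t)-c\big)\Rightarrow\mathcal N(0,\sigma^2).$$

(c) *If $\frac14<\gamma<\frac12$, then in probability*
$$\frac{t}{b(t)^2}\big(c^{\rm glob}(G_t)-c\big)\to-\frac cw\,\Xi,\qquad \Xi=\lim_{m\to\infty}\Big(\frac12\sum_{t_x\le m}\xi_x^2-\frac{\psi\,m^{1-2\gamma}}{1-2\gamma}\Big).$$
*The limit defining $\Xi$ exists in $L^2$, and $\mathbb E e^{\alpha\Xi}=\infty$ for all $\alpha>0$. Thus $\Xi$ is neither constant, nor Gaussian, nor stable.*

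(d) *If $\gamma=\frac12$, then in probability*
$$L_2(t)\,c^{\rm glob}(G_t)\to\frac{3\theta}{\psi}\quad\text{if }\sum k^2\mu(k)=\infty,\qquad \frac{c^{\rm glob}(G_t)-c}{L_2(\infty)-L_2(t)}\to\frac{c\psi}{w}\quad\text{otherwise.}$$

(e) *If $\gamma>\frac12$, then almost surely*
$$\frac{b(t)^2}{t}\,c^{\rm glob}(G_t)\to\frac{6\theta}{\sum_{x\in\mathcal X}\xi_x^2}\in(0,\infty).$$

**Remark 1.** The five cases cover all attachment rules. For $f(k)=\gamma k+\beta$, the ratio $b(v)/v^\gamma$ has a positive finite limit, and the theorem reads as follows.

| Exponent | Order of $c^{\rm glob}(G_t)-c$ | Rescaled limit |
|---|---|---|
| $\tau>5$ | $t^{-1/2}$ | Gaussian |
| $\tau=5$ | $(t^{-1}\log t)^{1/2}$ | Gaussian |
| $3<\tau<5$ | $t^{2\gamma-1}$ | random, not Gaussian |
| $\tau=3$ | $1/\log t$ | the constant $3\theta/(\beta(2\beta+1))$ |
| $2<\tau<3$ | $t^{1-2\gamma}$ | random and positive |

**Remark 2.** Theorems 2 and 3(a) hold without (P) if each ratio is centered at the expectation of its numerator divided by the expectation of its denominator. Theorem 3(e) only needs $\varphi(x)=O(x^{-\delta})$ for some $\delta>1$. The proofs below give these versions.

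Informally, a vertex born at time $s$ is the tip of about $(t/s)^{2\gamma}$ open triangles, and so contributes about $(t/s)^{4\gamma}$ to the variance of $W_t$. For $\gamma<\frac14$ the total is carried by the many vertices born at times of order $t$. For $\gamma>\frac14$ it is carried by the first few vertices, whose randomness survives in the limit.

## 4. Methods of proof

We write $\hat s=s\vee1$ and $\|\cdot\|_p$ for the $L^p$-norm. Estimates containing $\varepsilon$ hold for every $\varepsilon>0$, and $\varepsilon$ may change from line to line. Constants $C$ may depend on $f$, $\varphi$, $\varepsilon$, the functional and the order of a moment, but not on times or positions.

### 4.1. The rescaled picture and local functionals

Rule (2.1) makes sense on any torus and on the line. We call $\mathbb T_1$ *the circle*, and write $G_t^\infty$ for the graph on $\mathbb R\times(0,t]$. Induction along birth times gives two properties.

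* **Autonomy.** The edges into $x$ are determined by $x$, the younger vertices, and the marks $V(\cdot,x)$.
* **Monotonicity.** Adding vertices never removes an edge.

Multiplying positions by $t$ and dividing birth times by $t$ preserves (2.1) and the Poisson intensity. It maps $G_t$ to the graph $G^t$ on $\mathbb T_t\times(0,1]$, and $G_t^\infty$ to a copy of $G^\infty:=G_1^\infty$. We identify $\mathbb T_t$ with $(-t/2,t/2]$ and build all $G^t$, $t\le\infty$, from the same points and marks. We use two facts from [12, Proposition 5 and Lemma 11].

* Almost surely, $G^\infty$ is locally finite, and each vertex has the same neighbors in $G^t$ and $G^\infty$ for all large $t$.
* The indegree of an additional vertex in $G^\infty$ with uniform birth time has law $\mu$.

By the Mecke formula we can fix $x_0\in\mathbb R$ such that, for almost every $r$, the first fact remains true when $(x_0,r)$ is added. We refer to this as *local convergence*.

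To *insert* a vertex $x$ is to run the construction with $x$ added and given fresh marks. The resulting graph is $G^+$, and $D_xF=F(G^+)-F(G)$ is the *insertion cost* of a functional $F$. By the two properties above, $G^+$ arises from $G$ by adding $x$ and some *new edges*, all of which end in

$$\mathcal A=\{x\}\cup\{z:x\to z\}.$$

A functional is *local* if $F(G)=\sum_xh(x,G)$, where $h(x,G)$ depends only on the isomorphism type of the rooted oriented graph induced by $x$ and its neighbors. Only vertices within graph distance three of $x$ in $G^+$ contribute to $D_xF$, so the cost is also defined on the line. We write $F_t=F(G_t)$, and $D_sF_t$ for the cost of a vertex born at time $s$. Set

$$m_F=\int_0^1\mathbb E\,h((0,r),G^{\infty,+})\,\mathrm dr .$$

The Mecke formula and scaling give

$$\mathbb EF_t=\int_0^t\mathbb E\,h((0,s),G_t^+)\,\mathrm ds,\qquad t\,m_F=\int_0^t\mathbb E\,h((0,s),G_t^{\infty,+})\,\mathrm ds.\tag{4.1}$$

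With all degrees taken in $G_t^+$, let

$$Q=1+\sum_{y\to z\text{ new}}\big(1+Z_y(t)+Y_y+Y_z\big).$$

A local functional is *regular* if $|h(x,G)|\le C(1+Y_x)^2(1+Z_x)$ and $|D_xF|\le CQ$. Regular functionals form a vector space. We decompose

$$W=S+R,\qquad S=\sum_x\binom{Z_x}2,\qquad R=\sum_x\Big(Y_xZ_x+\binom{Y_x}2\Big).$$

The following functionals are regular.

* *Every local functional with bounded $h$.* Indeed, $h$ can only change at the endpoints of a new edge $y\to z$ or at their common neighbors, and there are at most $Z_y+Y_y$ of the latter.
* *The triangle count $T$,* with each triangle counted at its youngest vertex. A new edge $y\to z$ lies in at most $Z_y+Y_y$ triangles.
* *The functional $R$.* A new edge $y\to z$ belongs to at most $Z_y+Y_y+Y_z$ of the pairs counted by $R$.

The functional $S$ needs separate treatment.

### 4.2. Bounds on the indegree and the outdegree

Put $\bar\varphi(a)=2\int_a^\infty\varphi$. The indegree of a vertex is a pure birth process. Its jump rate at time $u$ in state $k$ is $f(k)/u$ on the line, and

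$$\frac{f(k)}u\Big(1-\bar\varphi\Big(\frac u{2f(k)}\Big)\Big)\tag{4.2}$$

on the circle. Denote either rate by $\varrho_u(k)$. Then $\varrho_u(k)$ is nondecreasing in $k$, while $\varrho_u(k)/f(k)$ is nonincreasing in $k$ and at most $1/u$.

We have $b(e^{\Phi(k)})=1+k\asymp f(k)$. Since $vb'(v)/b(v)$ is bounded and tends to $\gamma$,

$$C^{-1}u^{\gamma-\varepsilon}\le b(uv)/b(v)\le Cu^{\gamma+\varepsilon},\qquad u,v\ge1.\tag{4.3}$$

We also use Karamata's theorem [2, Propositions 1.5.9a,b]. If $q\gamma=1$, then $L_q$ is slowly varying and $b(t)^q/t=o(L_q(t))$. If moreover $L_q(\infty)<\infty$, both statements hold for $L_q(\infty)-L_q(t)$ as well.

**Lemma 4.** *Let $Z$ be an indegree process on the circle or the line with $Z(s)=k$. There is a random variable $\zeta$, all of whose moments are bounded uniformly in $s$ and $k$, such that*

$$1+Z(u)\le\zeta\min\big\{(1+k)(u/s)^{\gamma+\varepsilon},\ (1+k)^{1+\varepsilon}b(u/s)\big\}\quad\text{for all }u\ge s.$$

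*For a vertex born at time $s$ on the circle, we also have $1+Z(u)\le\zeta\,b(u/\hat s)$ for all $u\ge\hat s$.*

*Proof.* For $\alpha>0$ let $H(j)=\prod_{i<j}(1+\alpha/f(i))$. Since $\varrho_u(j)\le f(j)/u$, the process $u^{-\alpha}H(Z(u))$ is a nonnegative supermartingale. As $\sum f(i)^{-2}<\infty$, we have $H(j)\asymp e^{\alpha\Phi(j)}$. By the maximal inequality,

$$\Gamma=\sup_{u\ge s}\big(\Phi(Z(u))-\Phi(k)-\log(u/s)\big)$$

satisfies $\mathbb P(\Gamma>\lambda)\le C_\alpha e^{-\alpha\lambda}$ for every $\alpha$. Now $1+Z(u)\le Ce^{\Gamma}b(e^{\Phi(k)}u/s)$, and (4.3) gives both bounds. For the last claim with $s<1$, restart the process at time one, when it is at most the Poisson variable $N_1$. ∎

The next lemma says that one extra edge raises an indegree $k$ by a proportion of order $1/k$, for all time.

**Lemma 5.** *Let $Z\le Z^+$ be indegree processes of the same vertex, driven after time $s$ by the same points and marks, with $Z(s)=k$ and $Z^+(s)=k+1$. There is a random variable $\chi$ with $\mathbb P(\chi>\lambda)\le2e^{-\lambda/2}$ such that*

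$$Z^+(u)-Z(u)\le\chi\,f(Z^+(u))/f(k)\quad\text{for all }u\ge s.$$

*Proof.* From the state $(i,j)$, both coordinates jump at rate $\varrho_u(i)$, and the second jumps alone at rate $\varrho_u(j)-\varrho_u(i)$. Put $\alpha=f(k)/2$ and

$$H(i,j)=\prod_{l=i}^{j-1}\frac{f(l)}{f(l)-\alpha},\qquad k\le i\le j.$$

The generator applied to $H$, divided by $H$, equals

$$\varrho_u(i)\frac{\alpha(f(i)-f(j))}{f(i)(f(j)-\alpha)}+\big(\varrho_u(j)-\varrho_u(i)\big)\frac{\alpha}{f(j)-\alpha}=\frac{\alpha f(j)}{f(j)-\alpha}\Big(\frac{\varrho_u(j)}{f(j)}-\frac{\varrho_u(i)}{f(i)}\Big)\le0.$$

Thus $H(Z,Z^+)$ is a nonnegative supermartingale started at $2$. Since $\log H(i,j)\ge\alpha(j-i)/f(j)$, we may take $\chi=2\log\sup_uH(Z(u),Z^+(u))$. ∎

Let $Z$ and $Z^\infty$ be the processes on the circle and the line, started from $k$ at time $s$ and coupled so that $Z\le Z^\infty$. Put

$$g_{s,t}(k)=\mathbb E\binom{Z(t)}2,\qquad g_{t/s}(k)=\mathbb E\binom{Z^\infty(t)}2 .$$

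**Lemma 6.** *The ratio $Z^\infty(t)/b(t)$ converges almost surely and in every $L^p$ to a positive finite limit. If $\varphi(x)=O(x^{-1-\eta})$ with $0<\eta\le1$, the same holds for $Z(t)/b(t)$, and for $1\le s\le t$,*

$$\mathbb P\big(Z(t)\le j<Z^\infty(t)\big)\le C_{j,k}\,s^{-\eta},\qquad 0\le g_{t/s}(k)-g_{s,t}(k)\le C_k\,b(t/s)^2s^{-\eta+\varepsilon}.\tag{4.4}$$

*Proof.* By (4.2),

$$\Phi(Z(t))=\Phi(k)+\log\frac ts+M(t)-A(t),\qquad A(t)=\int_s^t\bar\varphi\Big(\frac u{2f(Z(u))}\Big)\frac{\mathrm du}u,$$

where $M$ is a centered martingale with quadratic variation at most $\sum f(i)^{-2}$. The same holds for $Z^\infty$ with $A=0$. Since $\bar\varphi(a)\le Ca^{-\eta}$ and $\gamma<1$, Lemma 4 gives

$$\mathbb EA(\infty)\le C\big((1+k)/s\big)^\eta.\tag{4.5}$$

Hence $\Phi(Z(t))-\log t$ converges almost surely, and regular variation of $b$ yields

$$Z(t)/b(t)\to\exp\big\{\gamma\big(\Phi(k)-\log s+M(\infty)-A(\infty)\big)\big\}.\tag{4.6}$$

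The same argument applies to $Z^\infty$, and Lemma 4 gives convergence in $L^p$.

The nonnegative variable $\Lambda=\Phi(Z^\infty(t))-\Phi(Z(t))$ has mean $\mathbb EA(t)$. Markov's inequality gives the first bound in (4.4). The second follows from Hölder's inequality, Lemma 4 and

$$\binom{Z^\infty(t)}2-\binom{Z(t)}2\le C(1+Z^\infty(t))^2(1\wedge\Lambda).\qquad∎$$

We can now define

$$\psi(k)=\lim_{v\to\infty}g_v(k)/b(v)^2\in(0,\infty),\qquad\psi=\psi(0).$$

With $Z^\infty(1)=0$ we have $\sum k^q\mu(k)=\int_1^\infty\mathbb E[Z^\infty(v)^q]\,v^{-2}\,\mathrm dv$. By Lemma 6 this is finite if and only if $L_q(\infty)<\infty$.

For $f(k)=\gamma k+\beta$, the process $v^{-2\gamma}f(Z^\infty(v))f(Z^\infty(v)+1)$ is a martingale. For $\gamma=\frac12$ this gives $g_v(0)\sim\beta(2\beta+1)v$, and hence the constant in Remark 1.

The next lemma is a variant of [12, Proposition 13].

**Lemma 7.** *On the circle or the line, insert a vertex $y$ and at most two further vertices. All moments of $Y_y$ are bounded uniformly in the inserted vertices and in the marks between them.*

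*Proof.* Let $u=t_y$ and $\gamma<\gamma'<1$. For a Poisson point $z$ born at time $r<u$, let $\tilde Z_z$ be the indegree process that ignores the inserted vertices and uses the rule $f(\cdot+2)$. Then $Z_z\le\tilde Z_z+2$ before time $u$. By Lemma 4 for the shifted rule,

$$\zeta_z=f(\tilde Z_z(u-)+2)\,(r/u)^{\gamma'}$$

has uniformly bounded moments. It does not depend on $V(y,z)$.

The number $K_m$ of points $z$ with $V(y,z)\le\varphi\big(u\,d(y,z)\,m^{-1}(t_z/u)^{\gamma'}\big)$ is Poisson with mean at most $m/(1-\gamma')$. It bounds the number of edges $y\to z$ with $\zeta_z\le m$. By the Mecke formula, the expected number of edges $y\to z$ with $\zeta_z>m$ is at most $C\sum_{j\ge m}(j+1)j^{-p}$. Therefore

$$\mathbb P(Y_y>m^2+2)\le\mathbb P(K_m>m^2)+Cm^{2-p}$$

for every $p>2$. ∎

### 4.3. The cost of inserting a vertex

**Proposition 8.** *Insert a vertex $x$ born at time $s\le t$ on the circle, where $t\ge1$. For every $p\ge2$,*

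$$\|Q\|_p\le C(t/\hat s)^{\gamma+\varepsilon},\qquad\|D_sS_t\|_p\le C\,b(t/\hat s)^2\big(1+\hat s^{((p+1)\gamma-1)/p+\varepsilon}\big).$$

*Proof.* Write $v=t/\hat s$. A superscript $+$ refers to $G^+$.

*Step 1: Indegrees in $\mathcal A$.* Let $n(u)$ be the number of new edges present at time $u$, and let $K=\max_{z\in\mathcal A}f(Z_z^+(t))$. We prove the bound on $D_sS_t$, together with

$$\|n(u)\|_p\le C(u/\hat s)^{\gamma+\varepsilon}\quad(u\ge\hat s),\qquad\mathbb EK^a\le Cv^a\quad\text{for some }a>0.\tag{4.7}$$

If $s<1$, then $\mathcal A$ has at most $N_1+1$ elements, each of indegree at most $N_1$ at time one. All three bounds then follow from Lemma 4, applied from time one.

Let $s\ge1$ and $k_z=Z_z(s)$. The Mecke formula and Lemma 4 give, for $q>0$,

$$\mathbb E\sum_{z:x\to z}(1+k_z)^q\le\frac Cs\int_0^s(s/\hat r)^{(q+1)\gamma+\varepsilon}\,\mathrm dr\le C\big(1+s^{(q+1)\gamma-1+\varepsilon}\big).\tag{4.8}$$

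Condition on the history up to time $s$, including $x$. By Lemmas 4 and 5, for every $z$ with $x\to z$ we have the following bounds on conditional norms:

$$\|Z_z^+(u)-Z_z(u)\|_p\le C(u/s)^{\gamma+\varepsilon},\qquad\big\|Z_z^+(t)\big(Z_z^+(t)-Z_z(t)\big)\big\|_p\le C(1+k_z)^{1+\varepsilon}b(v)^2.$$

We have $n(u)=Z_x^+(u)+\sum_{z:x\to z}(Z_z^+(u)-Z_z(u))$. So the first bound and Lemma 7 give the first part of (4.7). The second part follows from Lemma 4 and (4.8) with $q=a<1/\gamma-1$.

Moreover,

$$0\le D_sS_t\le Z_x^+(t)^2+\sum_{z:x\to z}Z_z^+(t)\big(Z_z^+(t)-Z_z(t)\big),$$

and hence

$$\|D_sS_t\|_p\le Cb(v)^2\Big(1+\big\|Y_x\max_{z:x\to z}(1+k_z)^{1+\varepsilon}\big\|_p\Big).$$

Hölder's inequality, Lemma 7 and (4.8) with $q$ slightly larger than $p$ give the claimed bound on $D_sS_t$.

*Step 2: Indegrees of the younger endpoints.* Let $I_0=[s,2\hat s)$ and $I_i=[2^i\hat s,2^{i+1}\hat s)$ for $1\le i\le\log_2v$. Let $P_i$ be the largest value of $Z_y^+(t)$ over the new edges $y\to z$ of $G_t^+$ with $t_y\in I_i$.

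Whether $y$ emits a new edge is decided at its birth, after which its indegree evolves as a fresh birth process. Bounding the maximum by a sum gives

$$\mathbb EP_i^q\le C\,\mathbb E[n(2^{i+1}\hat s)]\,(v2^{-i})^{q(\gamma+\varepsilon)}.$$

For large $q$, Hölder's inequality and (4.7) yield $\|n(2^{i+1}\hat s)P_i\|_p\le Cv^{\gamma+\varepsilon}$. Summing over $i$,

$$\Big\|\sum_{y\to z\text{ new}}Z_y^+(t)\Big\|_p\le Cv^{\gamma+\varepsilon}.\tag{4.9}$$

*Step 3: Outdegrees.* Let $Y^*$ be the largest outdegree in $G_t^+$ of an endpoint of a new edge. For $\kappa\ge1$, call a pair $(y,z)$ with $t_y>t_z$ *open* if $V(y,z)\le\varphi(t_y\,d(y,z)/\kappa)$. On $\{K\le\kappa\}$ every edge into $\mathcal A$ is open. Each endpoint of a new edge then belongs to a configuration of one of four kinds:

* $x$ alone;
* an open pair $(x,z)$;
* an open pair $(y,x)$;
* two open pairs $(x,z)$ and $(y,z)$ with $t_y>s$.

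The expected number of such configurations is at most $C\kappa^2(1+\log v)$. By autonomy, the edges from a configuration to the other vertices do not depend on the marks within the configuration. The Mecke formula and Lemma 7 therefore give, for every $p'$,

$$\mathbb P(Y^*>m)\le\mathbb P(K>\kappa)+C\kappa^2v\,m^{-p'}.$$

Given $q$, choose $\kappa=vm^{(q+1)/a}$ and $p'$ large. By (4.7), $\mathbb P(Y^*>m)\le Cv^3m^{-q-1}$, so that $\|Y^*\|_q\le Cv^{3/q}$. As $q$ is arbitrary, $\|Y^*\|_p\le Cv^\varepsilon$ for every $p$.

Finally, $Q$ is at most $1+n(t)(1+2Y^*)$ plus the sum in (4.9). ∎

The variance formula below is of the type proved in [14]. Ordering by birth time gives a short proof and also higher moments. Let $\mathcal F_x$ be generated by the points born before the inserted vertex $x$, and by all marks among these points and $x$.

**Lemma 9.** *Let $F$ be a function of the marked points in $\mathbb T_\ell\times(0,t]$, bounded by a polynomial in their number. Then*

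$$\operatorname{Var}F=\int\mathbb E\big[\mathbb E[D_xF\mid\mathcal F_x]^2\big]\,\mathrm dx\le\int\mathbb E(D_xF)^2\,\mathrm dx.$$

*If $\ell=1\le t$, $p\ge2$ and $\|D_xF\|_p\le a(\hat t_x)$ for a nonincreasing function $a$, then*

$$\|F-\mathbb EF\|_p^2\le C_p\int_0^ta(\hat s)^2\,\mathrm ds.$$

*Proof.* Let $M_s$ be the conditional expectation of $F$ given the points born up to time $s$ and the marks among them. This martingale has finite variation and jumps only at births. Its jump at the birth of $x$ is $J_x=\mathbb E[D_xF\mid\mathcal F_x]$, evaluated at the realized marks. Thus $\operatorname{Var}F=\mathbb E\sum_xJ_x^2$, and the Mecke formula gives the identity.

The Burkholder–Rosenthal inequality states that

$$\mathbb E|M_t-M_0|^p\le C_p\Big(\mathbb E\langle M\rangle_t^{p/2}+\mathbb E\sum_x|J_x|^p\Big).$$

By the inequalities of Minkowski and Jensen, the two terms are at most $(\int_0^ta(\hat s)^2\,\mathrm ds)^{p/2}$ and $\int_0^ta(\hat s)^p\,\mathrm ds$. The second of these is bounded by the first, because $a(1)^2\le\int_0^ta(\hat s)^2\,\mathrm ds$. ∎

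We record three consequences, none of which uses (P). For regular $F$ and every $p$,

$$\|F_t-\mathbb EF_t\|_p\le\begin{cases}C\sqrt t,&\gamma<\frac12,\\ Ct^{\gamma+\varepsilon},&\gamma\ge\frac12.\end{cases}\tag{4.10}$$

For $\gamma\le\frac14$ we have $\frac72\gamma<1$, and so

$$\|D_sS_t\|_{5/2}\le Cb(t/\hat s)^2,\qquad\|S_t-\mathbb ES_t\|_{5/2}^2\le C\big(b(t)^4+tL_4(t)\big).\tag{4.11}$$

For $\gamma>\frac14$, let $S_t^{>m}$ be the contribution to $S_t$ of the vertices born after time $m\ge0$. Its insertion cost vanishes for $s\le m$, and otherwise lies between $0$ and $D_sS_t$. By (4.3) there is $\delta>0$ such that

$$\operatorname{Var}S_t^{>m}\le Cb(t)^4\int_m^\infty\hat s^{-4\gamma+\varepsilon}\big(1+\hat s^{3\gamma-1+\varepsilon}\big)\,\mathrm ds\le Cb(t)^4\,\hat m^{-\delta}.\tag{4.12}$$

### 4.4. Comparison of the circle with the line

To center at the limiting constants, we need a quantitative form of local convergence. Identify the circle with $(-\frac12,\frac12]$. Put $\omega_t=1$ if $\gamma<\frac12$, and $\omega_t=t^\varepsilon$ if $\gamma=\frac12$.

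**Lemma 10.** *Assume* (P) *and $\gamma\le\frac12$, and insert $o=(0,s)$ with $1\le s\le t$. Outside an event of probability at most $C\omega_ts^{\gamma-1+\varepsilon}$, the following holds. The vertex $o$ has the same neighbors in $G_t^+$ and $G_t^{\infty,+}$. Moreover, $o$ and its neighbors have the same incoming edges in these two graphs, and its neighbors have the same incoming edges in $G_t$ and $G_t^\infty$.*

*Proof.* In either graph containing $o$, call a vertex *bad* if it receives an edge longer than $\frac14$. Suppose that, in both graphs, neither $o$ nor any of its neighbors is bad. These vertices then lie in $[-\frac14,\frac14]$, and their incoming edges are those obtained by running the construction with long edges forbidden. For vertices in $[-\frac14,\frac14]$, that construction gives the same incoming edges on the circle and on the line, and it yields a subgraph of both graphs. By monotonicity no long edge appears when $o$ is removed. The conclusion follows.

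It remains to bound the exceptional probability in each graph. By (P), long edges arrive at a vertex of indegree $k$ at rate at most $Cf(k)^2/u^2$. A vertex born at time $r\ge1$ is therefore made bad by a Poisson point with probability at most

$$C\int_r^t(u/r)^{2\gamma+\varepsilon}u^{-2}\,\mathrm du\le C\omega_t/r.\tag{4.13}$$

This covers $o$ itself. The expected number of bad younger neighbors of $o$ is at most

$$C\omega_t\int_s^t(u/s)^{\gamma+\varepsilon}u^{-2}\,\mathrm du\le C\omega_t/s.$$

The expected number of long edges leaving $o$ is at most

$$\frac Cs\int_0^1(s/r)^{\gamma+\varepsilon}\,\mathrm dr+\frac C{s^2}\int_1^s(s/r)^{2\gamma+\varepsilon}\,\mathrm dr\le Cs^{\gamma-1+\varepsilon}.$$

Finally, the Poisson points linking to an older neighbor of $o$ also link to it in the process that ignores $o$ and uses the rule $f(\cdot+1)$. Lemma 4 and (4.13) apply to that process. By Hölder's inequality, the expected number of older neighbors made bad by a Poisson point is at most

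$$\frac Cs\int_0^s(s/r)^{\gamma+\varepsilon}\Big(1\wedge\frac{\omega_t}r\Big)^{1-\varepsilon}\mathrm dr\le C\omega_ts^{\gamma-1+\varepsilon}.\qquad∎$$

**Corollary 11.** *Assume* (P) *and $\gamma\le\frac12$. For regular $F$,*

$$\mathbb EF_t=t\,m_F+O(t^{\gamma+\varepsilon}).\tag{4.14}$$

*For $1\le m\le t$,*

$$0\le\int_m^tg_{t/s}(0)\,\mathrm ds-\mathbb ES_t^{>m}\le Cb(t)^2m^{-\gamma}.\tag{4.15}$$

*Consequently,*

$$\mathbb ES_t=t\int_1^tg_v(0)\,\frac{\mathrm dv}{v^2}+O(b(t)^2),\tag{4.16}$$

*and $\mathbb ES_t=t\,m_S+O(b(t)^2)$ if $\gamma<\frac12$.*

*Proof.* By Lemmas 4 and 7, both variables $h$ in (4.1) have $L^p$-norm at most $C(t/s)^{\gamma+\varepsilon}$. They agree outside the event of Lemma 10. Hölder's inequality bounds the difference of the two integrals by

$$C\int_0^t(t/s)^{\gamma+\varepsilon}\,t^\varepsilon\,\hat s^{\gamma-1+\varepsilon}\,\mathrm ds\le Ct^{\gamma+\varepsilon}.$$

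For (4.15), integrate (4.4) with $\eta=1$ and use (4.3). By Lemma 4, the vertices born before time one contribute $O(b(t)^2)$ to $\mathbb ES_t$, which gives (4.16). The last claim follows from $m_S=\int_1^\infty g_v(0)v^{-2}\,\mathrm dv$ and (4.3). ∎

### 4.5. A general central limit theorem

We now work in the rescaled picture and use the block method of [17, 3]. The version below allows variances that grow faster than the volume by a slowly varying factor.

**Theorem 12.** *Let $F$ be a local functional, bounded by a polynomial in the number of vertices. Fix $x_0\in\mathbb R$ and put $\Delta^t(r)=D_{(x_0,r)}F(G^t)$. Suppose that, for a slowly varying function $L$, the following hold.*

(A) $\operatorname{Var}F_t/(tL(t))\to\sigma^2\in(0,\infty)$.

(B) $\int_0^1\mathbb E\Delta^t(r)^2\,\mathrm dr=O(L(t))$, *and* $\int_0^1\mathbb E(\Delta^t(r)-\Delta^{at}(r))^2\,\mathrm dr=o(L(t))$ *for every $a\in(0,1)$.*

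(C) $\|F_t-\mathbb EF_t\|_p^2=O(tL(t))$ *for some $p\in(2,3]$.*

*Then $(F_t-\mathbb EF_t)/\sqrt{tL(t)}\Rightarrow\mathcal N(0,\sigma^2)$.*

*Proof.* Fix $n$. Cut $\mathbb T_t$ into $n$ arcs of length $t/n$, close each arc to a torus, and run the construction on these tori with the given points and marks. The resulting values $F^{(1)},\dots,F^{(n)}$ of the functional are independent copies of $F_{t/n}$.

Let $a<1/(2n)$ and let $t$ be large. Insert a vertex $x$ with birth time $r$ into the $i$th arc, at distance more than $at$ from its ends. Take the window of length $at$ in which $x$ has position $x_0$ relative to the center. It lies inside the arc. Close it to a torus, and let $\Delta'$ be the insertion cost of $x$ there. By rotation invariance,

$$(D_xF(G^t),\Delta')\overset d=(\Delta^t(r),\Delta^{at}(r)),\qquad(D_xF^{(i)},\Delta')\overset d=(\Delta^{t/n}(r),\Delta^{at}(r)).$$

The positions within distance $at$ of the end of an arc have total length $2nat$. Lemma 9 and (B) thus give

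$$\limsup_{t\to\infty}\frac1{tL(t)}\operatorname{Var}\Big(F(G^t)-\sum_{i=1}^nF^{(i)}\Big)\le Cna.$$

As $a$ is arbitrary, the left side is zero.

By (A), the sum has variance asymptotic to $\sigma^2tL(t)$. By (A), (C) and the Berry–Esseen inequality for $p$th moments, the standardized sum is within Kolmogorov distance $Cn^{1-p/2}$ of the standard normal law for large $t$. Let $t\to\infty$ and then $n\to\infty$. ∎

**Corollary 13.** *Let $F$ be local and polynomially bounded. Suppose that $\|D_sF_t\|_p\le a(\hat s/t)$ for some $p\in(2,3]$ and some nonincreasing $a\in L^2(0,1)$. Suppose also that the insertion cost of $o=(0,1)$ in $G^\infty$ is not almost surely zero. Then, for some $\sigma>0$,*

$$(F_t-\mathbb EF_t)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2).$$

*Proof.* Take $x_0$ as in Section 4.1. By local convergence, $\Delta^t(r)\to\Delta^\infty(r)$ almost surely for almost every $r$. Since $\|\Delta^t(r)\|_p\le a(r)$, the convergence holds in $L^2(\mathrm dr\otimes\mathbb P)$. This gives (B) with $L=1$. Lemma 9 gives (C), and it gives the convergence in (A) with

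$$\sigma^2=\int_0^1\mathbb E\big[\mathbb E[\Delta^\infty(r)\mid\mathcal F_{(x_0,r)}]^2\big]\,\mathrm dr.$$

To see that $\sigma>0$, let $\Delta_v$ be the insertion cost of $o$ in $G_v^\infty$. By scaling, the integrand equals $\mathbb E[\mathbb E[\Delta_{1/r}\mid\mathcal F_o]^2]$. The graph $G_2^{\infty,+}$ is locally finite by Lemmas 4 and 7. So almost surely $\Delta_v=\Delta_1$ for $v$ close to one. By Fatou's lemma, $\|\Delta_{1/r}\|_p\le a(r)$ for almost every $r$. As $\Delta_1$ is $\mathcal F_o$-measurable, the integrand tends to $\mathbb E\Delta_1^2>0$ as $r\uparrow1$ outside a null set. ∎

## 5. Specific proofs of the main results

### 5.1. Almost sure convergence

*Proof of Theorem 1.* Let $F$ be regular. Local convergence and Lemmas 4 and 7 give $\mathbb EF_t/t\to m_F$. By (4.10) with large $p$ and the Borel–Cantelli lemma, almost surely

$$F_t-\mathbb EF_t=O\big(t^{(\gamma\vee1/2)+\varepsilon}\big)\tag{5.1}$$

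along the integers.

The jump of $F$ at a birth at time $s\ge1$ is an insertion cost $D_sF_s$, whose moments are bounded by Proposition 8. By the Mecke formula and Hölder's inequality, the sum of the absolute jumps in $(n,n+1]$ has bounded moments of all orders. This sum is therefore almost surely $O(n^\varepsilon)$, and (5.1) holds for real $t$. In particular $F_t/t\to m_F$ almost surely.

This applies to $T$, to $R$, to the degree counts, and to the numerator and denominator of $c^{\rm av}$. The limits agree with those of [12]. It remains to prove that $S_t/t\to m_S=\sum\binom k2\mu(k)$ almost surely.

If $m_S=\infty$, this follows from the convergence of the indegree counts. Suppose that $m_S<\infty$, so that $\gamma\le\frac12$ and $L_2(\infty)<\infty$. Local convergence and the bound $g_{s,t}(0)\le g_{t/s}(0)$ give $\mathbb ES_t/t\to m_S$. By (4.11) and (4.12),

$$\operatorname{Var}S_t\le C\big(t^{3/2}+b(t)^4\big).$$

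For $t_n=\lambda^n$ with $\lambda>1$, we have $\sum_nb(t_n)^2/t_n\le C_\lambda L_2(\infty)<\infty$. Hence $\sum_n\operatorname{Var}(S_{t_n})/t_n^2<\infty$, and $S_{t_n}/t_n\to m_S$ almost surely. Since $S_t$ is nondecreasing, letting $\lambda\downarrow1$ completes the proof. ∎

### 5.2. Gaussian fluctuations on the scale $t^{-1/2}$

We first check that each of the following events has positive probability in $G^{\infty,+}$, where $o=(0,1)$:

1. the vertex $o$ is isolated;
2. the component of $o$ is a path $o\to z\to z'$, without the edge $o\to z'$.

For the second event, choose $\alpha,A>0$ with $\varphi(\alpha)>0$ and $\varphi(A/f(1))<1$. Insert $z$ within distance $\alpha f(0)$ of the origin, and an older vertex $z'$ with position in $[A,A+1]$. If $t_z$ is small enough, then with positive probability the marks among $o,z,z'$ produce the required path in the absence of other vertices.

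Given such marks, the three vertices have finitely many neighbors in $G^{\infty,+}$. With positive probability these neighbors all lie in some fixed bounded box. By monotonicity, deleting the Poisson points in the box separates the three vertices from the rest. The box is empty with positive probability, independently of the outside. The Mecke formula, applied to $z$ and $z'$, now proves the claim. The first event is handled by the same deletion argument.

*Proof of Theorems 2 and 3(a).* Each statistic is a ratio $U_t/U_t'$ of local functionals. Here $U_t'/t$ converges almost surely to a positive finite constant, and the ratio converges to a constant $c>0$. Put $F=U-cU'$. Then $m_F=0$ and

$$\sqrt t\,\Big(\frac{U_t}{U_t'}-c\Big)=\frac{F_t}{\sqrt t}\cdot\frac t{U_t'}.$$

It suffices to verify the hypotheses of Corollary 13 and to show that $\mathbb EF_t=o(\sqrt t)$.

*Indegree distribution.* Here $F=\sum_x(\mathbf 1\{Z_x=k\}-\mu(k))$. Only vertices in $\mathcal A$ change their indegree, so $|D_xF|\le1+Y_x$, and we can take $a$ constant. On event 1, the cost of $o$ is $\mathbf 1\{k=0\}-\mu(k)\ne0$. By (4.1) and (4.4), $\mathbb EF_t=O(\log t)$.

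*Average clustering.* Here $F=\sum_x(c_x-c)\mathbf 1\{\deg x\ge2\}$ is regular. We take $a(r)=Cr^{-\gamma-\varepsilon}$, which is square integrable for $\gamma<\frac12$. On event 2, the cost of $o$ is $-c\neq0$. By (4.14), $\mathbb EF_t=o(\sqrt t)$.

*Global clustering.* Here $F=(3T-cR)-cS$. The assumption $L_4(\infty)<\infty$ forces $\gamma\le\frac14$ and $b(t)^4=o(t)$. By Proposition 8 and (4.11), we can take $p=\frac52$ and $a(r)=C(r^{-\gamma-\varepsilon}+b(1/r)^2)$. This is square integrable because $\int_0^1b(1/r)^4\,\mathrm dr=L_4(\infty)$. On event 2, the cost of $o$ is again $-c$. Corollary 11 gives $\mathbb EF_t=o(\sqrt t)$. ∎

Condition (P) was used only to bound $\mathbb EF_t$. Without it, put $c_t=\mathbb EU_t/\mathbb EU_t'$, so that $c_t\to c$. Then

$$U_t-c_tU_t'=(F_t-\mathbb EF_t)-(c_t-c)(U_t'-\mathbb EU_t'),$$

and $\operatorname{Var}U_t'=O(t)$ in all three cases. This proves the first claim of Remark 2.

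For the remaining cases we write $c=c^{\rm glob}_\infty$. When $w<\infty$ we have $3\theta=c(m_R+m_S)$. Applying (4.10) and (4.14) to $3T-cR$ gives

$$W_t\big(c^{\rm glob}(G_t)-c\big)=-c\,(S_t-t\,m_S)+E_t,\tag{5.2}$$

where $E_t=O_{\mathbb P}(\sqrt t)$ if $\gamma<\frac12$, and $E_t=O_{\mathbb P}(t^{1/2+\varepsilon})$ if $\gamma=\frac12$.

### 5.3. The critical case $\gamma=\frac14$

*Proof of Theorem 3(b).* Here $L_4(t)\to\infty$ and $b(t)^4=o(tL_4(t))$. By (5.2) and Corollary 11, it suffices to apply Theorem 12 to $S$, with $L=L_4$ and $x_0=0$. Condition (C) and the first half of (B) follow from (4.11).

For the second half of (B), write $s=tr$. Lemma 10, applied to the horizons $t$ and $at$, gives

$$\mathbb P\big(\Delta^t(r)\ne\Delta^{at}(r)\big)\le C_a\hat s^{-1/2}.$$

By (4.11), Hölder's inequality and (4.3),

$$\int_0^1\mathbb E\big(\Delta^t(r)-\Delta^{at}(r)\big)^2\,\mathrm dr\le\frac{C_a}t\int_0^tb(t/\hat s)^4\,\hat s^{-1/10}\,\mathrm ds\le\frac{C_a\,b(t)^4}t=o(L_4(t)).$$

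For (A), Lemma 9 gives $\operatorname{Var}S_t=\int_0^t\mathbb EJ_{s,t}^2\,\mathrm ds$, where

$$J_{s,t}=g_{s,t}(0)+\sum_{z:x\to z}\big(g_{s,t}(k_z+1)-g_{s,t}(k_z)\big).$$

Here $x$ is born at time $s$, and $k_z$ is the indegree of $z$ just before that time. By Lemma 10 with horizon $s$, the finite collection $(k_z)$ converges in total variation, as $s\to\infty$, to its counterpart on the line. The law of the latter does not depend on $s$.

By (4.4), as both $s$ and $t/s$ tend to infinity, $J_{s,t}/b(t/s)^2$ converges in law to

$$J=\psi(0)+\sum_{z:o\to z}\big(\psi(k_z+1)-\psi(k_z)\big)\ge\psi(0)>0,$$

where the sum is taken in $G^{\infty,+}$. Second moments converge as well, by (4.11).

For fixed $A$, the ranges $s\le A$ and $s\ge t/A$ contribute $O(b(t)^4+t)=o(tL_4(t))$, both to the variance and to the integral $\int_1^tb(t/s)^4\,\mathrm ds=tL_4(t)$. Hence $\operatorname{Var}S_t\sim\mathbb E[J^2]\,tL_4(t)$. This proves the claim, with $\sigma^2=(c/w)^2\,\mathbb E[J^2]$. ∎

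### 5.4. The case $\frac14<\gamma<\frac12$

*Proof of Theorem 3(c).* Since $\sqrt t=o(b(t)^2)$, by (5.2) we must find the limit of $(S_t-t\,m_S)/b(t)^2$. For $1\le m\le t$, write

$$S_t-t\,m_S=\Big(\sum_{t_x\le m}\binom{Z_x(t)}2-\int_0^mg_{t/s}(0)\,\mathrm ds\Big)+\Big(S_t^{>m}-\int_m^tg_{t/s}(0)\,\mathrm ds\Big).$$

By Lemma 6, (4.3) and dominated convergence, the first bracket divided by $b(t)^2$ converges almost surely to

$$\Xi_m=\frac12\sum_{t_x\le m}\xi_x^2-\frac{\psi\,m^{1-2\gamma}}{1-2\gamma}.$$

This variable is in $L^2$ by Lemma 4. By (4.12) and (4.15), the second bracket has $L^2$-norm at most $Cb(t)^2m^{-\delta}$ for some $\delta>0$. Fatou's lemma then gives $\|\Xi_m-\Xi_{m'}\|_2\le Cm^{-\delta}$ for $m'>m$. So $\Xi_m\to\Xi$ in $L^2$, and $(S_t-t\,m_S)/b(t)^2\to\Xi$ in probability.

It remains to bound the tail of $\Xi$ from below. Let $B_n$ be the event that $G_1$ has exactly $n+1$ vertices and that all the others link to the oldest one, $x_1$. Then

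$$\mathbb P(B_n)\ge\frac{e^{-1}q^n}{(n+1)!},\qquad q=\int_{-1/2}^{1/2}\varphi\big(|y|/f(0)\big)\,\mathrm dy>0.$$

Given $B_n$, the indegree of $x_1$ dominates a process started from $n$ at time $n$. For $k=s=n$, the variables $M(\infty)$ and $A(\infty)$ in (4.6) are tight uniformly in $n$, by the bound on the quadratic variation and by (4.5). Also $\gamma\Phi(n)\sim\log n$. Fix $\beta\in(1,2-2\gamma)$. It follows that

$$\mathbb P\big(\xi_{x_1}^2\ge6n^\beta\mid B_n\big)\to1.$$

By autonomy, $\Xi-\Xi_1$ is independent of $G_1$. Since $\Xi_1\ge\frac12\xi_{x_1}^2-C$, we obtain for large $n$

$$\mathbb P(\Xi\ge n^\beta)\ge\tfrac12\mathbb P(B_n)\ge e^{-Cn\log n}.$$

As $\beta>1$, this implies $\mathbb Ee^{\alpha\Xi}=\infty$ for every $\alpha>0$. ∎

### 5.5. The case $\gamma\ge\frac12$

*Proof of Theorem 3(d).* By (4.12) and (4.16),

$$S_t=t\int_1^tg_v(0)\,\frac{\mathrm dv}{v^2}+O_{\mathbb P}(b(t)^2),\qquad\text{where }g_v(0)\sim\psi\,b(v)^2.$$

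If $L_2(\infty)=\infty$, Karamata's theorem gives $S_t/(tL_2(t))\to\psi$ in probability. As $R_t/t\to m_R<\infty$ and $T_t/t\to\theta$, the first claim follows.

If $L_2(\infty)<\infty$, the same theorem gives

$$\frac{S_t-t\,m_S}{t\,(L_2(\infty)-L_2(t))}\to-\psi$$

in probability. Since $L_2(\infty)-L_2(t)$ is slowly varying, the term $E_t$ in (5.2) is negligible, and the second claim follows. ∎

*Proof of Theorem 3(e).* By Lemma 4 and (4.3), for all $t\ge\hat t_x$,

$$Z_x(t)/b(t)\le C\zeta_x\,\hat t_x^{\,-\gamma+\varepsilon}.$$

As $2\gamma>1$, the Mecke formula shows that $\sum_x\zeta_x^2\,\hat t_x^{\,-2\gamma+2\varepsilon}$ has finite expectation for small $\varepsilon$. Lemma 6 and dominated convergence for series give, almost surely,

$$\frac{S_t}{b(t)^2}\to\frac12\sum_x\xi_x^2\in(0,\infty).$$

By Section 5.1, almost surely $R_t=O(t)=o(b(t)^2)$ and $T_t/t\to\theta$. This proves the claim. The profile function entered only through Lemma 6, where any $\eta>0$ suffices. ∎

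## 6. Further remarks and problems

### 6.1. Average clustering for $\gamma\ge\frac12$

In this range we do not obtain a limit law. By (5.1), the average clustering coefficient differs from the corresponding ratio of expectations by $O(t^{\gamma-1+\varepsilon})$ almost surely. We expect $\gamma-1$ to be the correct exponent for $\gamma>\frac12$, because an old vertex affects the local clustering of all its neighbors, but we have no matching lower bound.

### 6.2. The profile function

Condition (P) is probably not optimal. If $\varphi(x)\asymp x^{-\delta}$, the estimate (4.5) suggests a deterministic finite-size correction of order $t^{1-\delta}$. This would exceed the Gaussian fluctuations when $\delta<\frac32$. The centering in Remark 2 avoids this correction.

### 6.3. Rates of normal approximation

The block argument gives no rate in the central limit theorems. The Malliavin–Stein approach used in [7] would require bounds on the joint effect of two inserted vertices, which we have not derived.
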